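\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Concavity and blocking]{A short proof that secure two-tori are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A riemannian manifold is called secure when, for any two of its points,
finitely many other points intercept all geodesics between them.
Bangert and Gutkin proved that the secure two-dimensional tori are exactly
the flat ones. We give an elementary proof, based on the concavity of the
sequence of lengths of the shortest loops at a point in the homotopy classes
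$k,2k,3k,\dots$. Apart from textbook facts, it uses only E.~Hopf's theorem
on tori without conjugate points.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, riemannian manifolds are smooth, connected and complete, and
geodesics have unit speed and positive length. Let $p,q$ be points of a
riemannian manifold $M$, possibly equal. A {\em blocking set} for $p,q$ is a
finite subset of $M\setminus\{p,q\}$ that meets every geodesic from $p$ to
$q$. The pair $p,q$ is {\em secure} if it has a blocking set, and $M$ is
{\em secure} if all of its pairs are.

Compact flat manifolds have this property \cite{Gut,GS}, and the converse has
been conjectured \cite{BuG,LS}.

\begin{conj}
Every secure compact riemannian manifold is flat.
\end{conj}

Our subject is the case settled by Bangert and Gutkin \cite{BG1,BG2}.

\begin{thm}\label{main_thm}
For a riemannian two-torus, security is equivalent to flatness.
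\end{thm}

We deduce it from a statement about a single point.

\begin{thm}\label{pole_thm}
Let $p$ be a point of a riemannian two-torus, and let $P$ be a lift of $p$ to
the universal covering. If the pair $p,p$ is secure, then every geodesic
through $P$ is minimal.
\end{thm}

The proof in \cite{BG1,BG2} starts from a theorem of Innami \cite{In}, which
provides a nonflat torus with a cylinder free of shortest closed geodesics in
some homotopy class. It then shows that long minimal geodesics in this cylinder
stay near the boundary, using Busemann functions and the structure theory of
minimal geodesics \cite{Mo,He,Ba1,Ba2}. This yields the additional fact, not
reproved here, that all pairs in the cylinder are insecure. An independent
argument of Ho \cite{Ho}, stated for tori whose blocking sets have bounded size,
puts one endpoint on a closed geodesic. Its blocking step is shorter, but it
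also rests on Innami's theorem, and on the existence and classification of
asymptotic minimal geodesics \cite[Theorems 6.7 and 6.8]{Ba1}. Both arguments
use Hopf's theorem \cite{EH}.

The proof below keeps Hopf's theorem and assumes none of the other results.
The asymptotic analysis is replaced by a comparison of two geodesics of finite
length through the same blocking point. Innami's theorem is replaced by a
short computation with bases of $\Z^2$.

\medskip

Several ingredients are borrowed. The plan of testing a blocking set on
minimal geodesics that wind many times in one direction comes from \cite{BG1}
and is also used in \cite{Ho}. Exchanging the halves of two crossing geodesics
and cutting corners are techniques of Morse \cite{Mo}. Lemma~\ref{strip_lem} is
due to Morse and Hedlund \cite{Mo,He}, and Lemma~\ref{chord_lem} is a special
case of H.~Hopf's chord theorem \cite{HH}. Proposition~\ref{pole_prop} is a
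pointwise form of Innami's theorem; compare \cite[Corollary 3.2]{In} and
\cite[Theorem 6.1]{Ba2}. We make no claim of novelty for these three
statements, and we prove all of them. What appears to be new is the use of
concavity in section~\ref{block}.

\section{Segments, lines, and axes}\label{general}

We write the torus as $T^2=\R^2/\Z^2$, with projection $\pi:\R^2\to T^2$.
The plane carries the lifted metric, whose distance function $d$ is invariant
under $\Z^2$. A geodesic $c$ in the plane is {\em minimal} if
$d(c(s),c(t))=|s-t|$ for all $s,t$. It is then called a {\em segment} if its
domain is compact, and a {\em line} if its domain is $\R$.

We use the following standard facts \cite{dC}. Any two distinct points are
joined by a segment. A broken geodesic whose length equals the distance
between its ends has no corners, and so is a segment. A geodesic is determined
by its initial velocity. A geodesic ceases to be minimal after a conjugate
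point.

\begin{defin}
Let $k\in\Z^2\setminus\{0\}$. An {\em axis} of $k$ is a line $\gamma$ such
that $\gamma(t+L)=\gamma(t)+k$ for some $L>0$ and all $t$.
\end{defin}

Given $k\in\Z^2\setminus\{0\}$ and $x\in\R^2$, set
$$
a_n=d(x,x+nk)\quad(n\ge0),\qquad \delta_n=a_n-a_{n-1}\quad(n\ge1).
$$
Let $\ell=\min_y d(y,y+k)$. The minimum exists and is positive, by periodicity.

If all the $\delta_n$ are equal, then $x$ lies on an axis of $k$. Indeed, in
that case $a_n=na_1$, so the translates by $\Z k$ of a segment from $x$ to
$x+k$ fit together into a line.

\begin{thm}[E.~Hopf \cite{EH}]\label{hopf_thm}
A riemannian two-torus without conjugate points is flat.
\end{thm}

\section{Outline of the proof}\label{idea}

In section~\ref{key} we show that the sequence $a_n$ is always concave.
Now suppose that the pair $p,p$ is secure, and take $x=P$. Infinitely many of the
segments from $P$ to $P+nk$ can be translated along $k$ so as to pass through
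one lift of a blocking point. We find two of them with nested endpoints and
exchange their halves at that point. Concavity says that the exchange cannot
save length, so it creates no corner. This forces $a_n$ to be linear, and $P$
lies on an axis of $k$ (section~\ref{block}).

In section~\ref{proof} we show that the directions at $P$ of these axes, for
all $k$, leave no gap. So every geodesic through $P$ is a line, and
Theorem~\ref{hopf_thm} finishes the proof.

\begin{exa}
On a round torus of revolution in $\R^3$, let $k$ be the class of the
parallels. Then $\ell$ is the length of the inner equator. If $p$ is not on
this equator, then $a_1>\ell$, while $a_n-n\ell$ is bounded. Thus $a_n$ is not
linear, and the pair $p,p$ is insecure. Pairs on the inner equator are secure
\cite{BG2}, so the hypothesis of Theorem~\ref{pole_thm} can hold at some
points of a nonflat torus.
\end{exa}

\section{The key lemma}\label{key}

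In this section $k\in\Z^2\setminus\{0\}$ and $x\in\R^2$ are arbitrary.

\begin{lem}[Key Lemma]\label{key_lem}
We have $\delta_1\ge\delta_2\ge\delta_3\ge\dots$, and $\delta_n\ge\ell$ for
all $n$.
\end{lem}

The proof needs one topological fact. We regard the cylinder $\R^2/\Z k$ as a
punctured plane, so that closed curves in it have winding numbers.

\begin{lem}\label{chord_lem}
A segment $c$ from $x$ to $x+nk$, where $n\ge1$, contains two points that
differ by $k$.
\end{lem}

\begin{proof}
The pairs $s<t$ such that $c(t)-c(s)=mk$ for some integer $m\ne0$ form a
nonempty compact set. Choose such a pair with $t-s$ least. Since $c$ is
injective, $c|_{[s,t]}$ projects to a simple closed curve in $\R^2/\Z k$. Its
winding number is $m$. By the Jordan curve theorem, a simple closed curve has
winding number $0$ or $\pm1$. Hence $m=\pm1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key_lem}]
Let $n\ge1$, and let $c:[0,a_n]\to\R^2$ be a segment from $x$ to $x+nk$. By
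Lemma~\ref{chord_lem}, there are $s,t$, in some order, with $c(t)=c(s)+k$.
Follow $c$ up to time $t$, and then $c+k$ from time $s$ on. This path ends at
$x+(n+1)k$, so $a_{n+1}\le t+(a_n-s)$. Following $c$ up to time $s$, and then
$c-k$ from time $t$ on, we get $a_{n-1}\le s+(a_n-t)$. Together,
$$
\delta_{n+1}\le t-s\le\delta_n .
$$
So the $\delta_n$ are nonincreasing. None of them is negative, since otherwise
$a_n$ would tend to $-\infty$. Therefore $t\ge s$, and
$\delta_n\ge t-s=d(c(s),c(s)+k)\ge\ell$.
\end{proof}

Let $h:\R^2\to\R$ be a nonzero linear function with $h(k)=0$.

\begin{lem}\label{strip_lem}
The vector $k$ has an axis. The segments from $x$ to $x+nk$, for all $n\ge1$,
lie in one strip $S=\{y:|h(y)|\le\mathrm{const}\}$.
\end{lem}

\begin{proof}
At a point $y$ with $d(y,y+k)=\ell$, the Key Lemma makes all the increments
equal to $\ell$. So $y$ lies on an axis $\gamma$ of $k$.

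The function $h\circ\gamma$ is periodic. After translating $\gamma$ by a
lattice vector, we have $h(x)<h\circ\gamma\le H$ for some $H$. The projection
of $\gamma$ winds once around $\R^2/\Z k$, so it separates $\{h\le h(x)\}$ from
$\{h>H\}$. Suppose that a segment $c$ from $x$ to $x+nk$ has $h(c(t))>H$ for
some $t$. Then $c$ meets $\gamma$ at times $t_1,t_2$ with $0<t_1<t<t_2$.
Replace $c|_{[t_1,t_2]}$ by the arc of $\gamma$ with the same ends. The length
does not change, so the result is a segment. It has the same initial velocity
as $c$, and therefore equals $c$. Thus $c(t)$ lies on $\gamma$, which is absurd.
Hence $h\le H$ along $c$. The same argument for $-h$ gives a lower bound.
\end{proof}

\section{Blocking produces axes}\label{block}

\begin{prop}\label{axis_prop}
Let the pair $p,p$ be secure, and let $\pi(P)=p$. Then $P$ lies on an axis of
every $k\in\Z^2\setminus\{0\}$.
\end{prop}

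\begin{proof}
Take $x=P$ and write $P_i=P+ik$, so that $d(P_i,P_j)=a_{|i-j|}$. Let $B$ be a
blocking set for $p,p$. For each $n\ge1$, a segment from $P_0$ to $P_n$ contains
a point of $\pi^{-1}(B)\cap S$, with $S$ as in Lemma~\ref{strip_lem}. Since
$S/\Z k$ is compact, these points fall into finitely many $\Z k$-orbits. So
there are $Z\in\pi^{-1}(B)$ and an infinite set $I\subset\N$ such that, for
$n\in I$, the $n$-th segment contains a point $Z+i_nk$ with $i_n\in\Z$.
Translating by $-i_nk$ and setting $j_n=n-i_n$, we obtain
\begin{equation}\label{between_eq}
d(P_{-i_n},Z)+d(Z,P_{j_n})=a_n\qquad(n\in I).
\end{equation}
Replacing $k$ by $-k$ interchanges the roles of $i_n$ and $j_n$.

If $i_n<0$, then $j_n=n+|i_n|$, and the Key Lemma and \eqref{between_eq} give
$$
a_n+|i_n|\,\ell\le a_{j_n}\le d(P,Z)+d(Z,P_{j_n})\le d(P,Z)+a_n .
$$
Thus the integers $i_n$ are bounded below, and by symmetry so are the $j_n$.
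After passing to an infinite subset of $I$, both sequences are nondecreasing.

Let $m<n$ be elements of $I$. One of $i_n-i_m$ and $j_n-j_m$ is positive; by
symmetry, assume that $r=j_n-j_m>0$. Then $i_m+j_n=m+r$ and
$i_n+j_m=n-r\ge m$. By the triangle inequality,
\begin{align*}
a_{m+r}&\le d(P_{-i_m},Z)+d(Z,P_{j_n}),\\
a_{n-r}&\le d(P_{-i_n},Z)+d(Z,P_{j_m}).
\end{align*}
By \eqref{between_eq}, the right sides add up to $a_m+a_n$. The left sides add
up to at least as much, because the Key Lemma gives
$a_{m+r}-a_m\ge a_n-a_{n-r}$. So both inequalities are equalities.

Since $p\notin B$, we have $Z\ne P_{-i_m}$. Choose a segment from $P_{-i_m}$ to
$Z$. By the first equality, it extends to a segment of length $a_{m+r}$ ending
at $P_{j_n}$. By \eqref{between_eq}, it also extends to a segment of length
$a_m<a_{m+r}$ ending at $P_{j_m}$. The two extensions have the same initial
velocity, so the shorter is a part of the longer. Hence $a_{m+r}=a_m+a_r$,
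that is,
$$
\delta_{m+1}+\dots+\delta_{m+r}=\delta_1+\dots+\delta_r .
$$
As the increments are nonincreasing, this implies $\delta_{m+1}=\delta_1$. But
$m\in I$ can be arbitrarily large. So all the increments are equal, and $P$
lies on an axis of $k$.
\end{proof}

\section{Secure two-tori are flat}\label{proof}

\begin{prop}\label{pole_prop}
If $P$ lies on an axis of every $k\in\Z^2\setminus\{0\}$, then every geodesic
through $P$ is minimal.
\end{prop}

\begin{proof}
Set $N(k)=d(P,P+k)$. The triangle inequality and the hypothesis give
$$
N(k+k')\le N(k)+N(k'),\qquad N(nk)=|n|N(k)\quad(n\in\Z).
$$
For $k\ne0$, let $v(k)$ be the velocity at $P$ of an axis of $k$, chosen so
that $v(-k)=-v(k)$. Let $V$ be the set of velocities at $P$ of all lines through
$P$. It is closed, satisfies $V=-V$, and contains every $v(k)$.

Suppose that $V$ omits a unit vector $u$. The two open semicircles with ends
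$\pm u$ divide $V$ into disjoint compact sets $V_+$ and $V_-=-V_+$. Call a pair
$(k,k')$ {\em split} if $v(k)\in V_+$ and $v(k')\in V_-$.

Let $\rho=\min_{k\ne0}N(k)>0$. For $v\in V_+$ and $v'\in V_-$, the broken
geodesic that runs from $\exp_P(-\rho v)$ to $P$ and on to $\exp_P(\rho v')$
has a corner. So its ends are less than $2\rho$ apart. By compactness, they are
at most $2\rho-\ve$ apart, with $\ve>0$ independent of $v,v'$. Use this shortcut
on the path that follows the axes from $P-k$ to $P$ and from $P$ to $P+k'$.
For every split pair, it gives
\begin{equation}\label{corner_eq}
N(k+k')=d(P-k,P+k')\le N(k)+N(k')-\ve .
\end{equation}

Change the signs of the standard basis vectors of $\Z^2$ so that $(e_1,e_2)$
is split, and use coordinates in this basis. Let $F$ be the set of split pairs
$k=(k_1,k_2)$, $k'=(k_1',k_2')$ with nonnegative coordinates and
$k_1k_2'-k_2k_1'=1$. For such a pair put $w=k+k'=(w_1,w_2)$. Either $(w,k')$ or
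$(k,w)$ is again in $F$, according as $v(w)$ lies in $V_+$ or in $V_-$, and the
new pair has a larger sum of coordinates. Since $(e_1,e_2)\in F$, the set $F$
is infinite.

On the other hand, the determinant condition gives
$$
w_1k=k_1w-e_2,\qquad w_1k'=k_1'w+e_2 .
$$
Applying $N$ and adding, we get
$$
w_1\bigl(N(k)+N(k')\bigr)\le w_1N(w)+2N(e_2).
$$
By \eqref{corner_eq}, $w_1\le 2N(e_2)/\ve$. In the same way, $w_2k=k_2w+e_1$ and
$w_2k'=k_2'w-e_1$ give $w_2\le2N(e_1)/\ve$. So $F$ is finite. This contradiction
shows that $V$ is the whole unit circle.
\end{proof}

Propositions~\ref{axis_prop} and~\ref{pole_prop} together prove
Theorem~\ref{pole_thm}.

\begin{proof}[Proof of Theorem~\ref{main_thm}]
If the torus is secure, then by Theorem~\ref{pole_thm} all geodesics in its
universal covering are minimal. So it has no conjugate points, and it is flat
by Theorem~\ref{hopf_thm}.

For the converse we recall the midpoint argument \cite{Gut,GS}. Write a flat
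torus as the euclidean plane modulo a lattice $\Gamma$, and let $P,Q$ be lifts
of $p,q$. The midpoint of any geodesic from $p$ to $q$ lies in the projection
$B$ of $\frac12(P+Q+\Gamma)$, a set of four points. Every geodesic from $p$ to
$q$ has a subarc from $p$ to $q$ whose interior avoids both points. The
midpoint of this subarc lies in $B\setminus\{p,q\}$, which is therefore a
blocking set.
\end{proof}

The argument also recovers the fact, shown in \cite{BG1}, that the pairs $p,p$
suffice to detect flatness.

\begin{corol}
A riemannian two-torus is flat as soon as the pair $p,p$ is secure for a dense
set of points $p$.
\end{corol}

\begin{proof}
Limits of lines are lines. So the conclusion of Theorem~\ref{pole_thm} extends
from a dense subset of the plane to all of it, and Theorem~\ref{hopf_thm}
applies.
\end{proof}

\end{document}
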